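\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\dimH}{dim_H}

\begin{document}

\title[Geodesics with small self-intersection angles]{Fractal dimensions of the sets of geodesics with small self-intersection angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Birman and Series, the simple geodesics of a closed hyperbolic surface cover a set of Hausdorff dimension $1$. Let $d(\theta)$ be the dimension of the set covered by the geodesics that cross themselves only at angles at most $\theta$, so that $d(0)=1$.

We prove that $d(\theta)=1+\frac{W(2\kappa|\log\theta|)}{|\log\theta|}+\mathrm O\bigl(\frac{\log|\log\theta|}{|\log\theta|^2}\bigr)$ as $\theta\to0$, where $W$ is the Lambert function and $\kappa$ is an explicit constant. If the surface has genus $g$ and one of its shortest closed geodesics is nonseparating, then $\kappa$ is $6g-6$ divided by the systole. We also prove that $d$ is continuous on $[0,\pi/2)$, and we identify the exponential growth rate of the number of closed geodesics satisfying the same angle condition.
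\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simple geodesics}

Let $S$ be a closed connected oriented hyperbolic surface of genus $g\ge2$. A typical geodesic of $S$ is dense and crosses itself at a dense set of angles. Simple geodesics behave very differently. Birman and Series \cite{BS85} proved that the union of all complete simple geodesics is a closed nowhere dense set of Hausdorff dimension $1$.

Much work has gone into finding how far simplicity can be relaxed in this theorem, mostly by restricting the \emph{number} of self-intersections. Birman and Series already allowed a bounded number. Sapir \cite{Sap16} obtained the same sparseness for families of geodesics whose self-intersections grow subquadratically with length. Lenzhen and Souto \cite{LS18} studied the closure of the set of closed geodesics whose self-intersection number is bounded in terms of their length, and Torkaman \cite{Tor26} bounded the entropy of an ergodic geodesic current in terms of its self-intersection number.

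One can also restrict the \emph{angles} of the self-intersections. Pollicott and Sharp \cite{PS06} found how these angles are distributed along typical long closed geodesics. Lejtreger \cite{Lej25} proved that the geodesics whose self-intersection angles are bounded from below form a set of dimension zero in the space of geodesics, as the simple ones do. This article treats the opposite condition, in which the angles are bounded from above. To our knowledge, neither the size of the resulting sets nor the continuity of their dimension was known.

\subsection{Geodesics with small angles}

Let $\varphi_t$ be the geodesic flow on the unit tangent bundle $X$ of $S$. Angles between geodesics are measured in $[0,\pi/2]$. We define
\[
\Lambda_\theta=\{v\in X\mid\text{all self-intersection angles of the geodesic of $v$ are at most $\theta$}\},
\]
and we let $B_\theta\subseteq S$ be the projection of $\Lambda_\theta$. Transverse crossings persist under perturbation, so these sets are compact. They interpolate between the Birman--Series set $B_0$ and $B_{\pi/2}=S$. Put $d(\theta)=\dimH B_\theta$, and let $h(\theta)$ be the topological entropy of the flow on $\Lambda_\theta$. Known results, recalled in Lemma~\ref{lem:dim}, give
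\begin{equation}\label{eq:dim}
\dimH\Lambda_\theta=1+2h(\theta),\qquad d(\theta)=\min\{2,1+2h(\theta)\}.
\end{equation}
The difficulty in estimating $h(\theta)$ is that the angle condition is not local. It compares pieces of a geodesic that are arbitrarily far apart in time.

\subsection{The Hausdorff dimension near \boldmath$\theta=0$}

For a simple closed geodesic $\gamma$, of length $\ell(\gamma)$, set
\[
c(\gamma)=\begin{cases}
6g-6&\text{if $\gamma$ is nonseparating},\\
6\sqrt{(2g_1-1)(2g_2-1)}&\text{if $\gamma$ cuts $S$ into pieces of genera $g_1$, $g_2$}.
\end{cases}
\]
We always have $c(\gamma)\le6g-6$, so we may define
\[
\kappa=\max_\gamma\frac{c(\gamma)}{\ell(\gamma)}.
\]
If $g=2$, or if some shortest closed geodesic is nonseparating, then $\kappa=(6g-6)/\operatorname{sys}(S)$. Let $W$ be the inverse of $x\mapsto xe^x$ on $(0,\infty)$ and put $F(R)=W(\kappa R)/R$. Thus $s=F(R)$ is the solution of $se^{sR}=\kappa$.

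\begin{theorem}\label{thm:main}
There is a constant $C=C(S)$ such that, for all sufficiently small $\theta>0$,
\begin{equation}\label{eq:main}
F(2|\log\theta|+C)\le h(\theta)\le F(2|\log\theta|-C).
\end{equation}
Consequently,
\[
d(\theta)=1+\frac{W(2\kappa|\log\theta|)}{|\log\theta|}+\mathrm O\left(\frac{\log|\log\theta|}{|\log\theta|^2}\right).
\]
\end{theorem}

In particular, $d(\theta)>1$ for every $\theta>0$, and $d$ satisfies no H\"older condition at $0$. Expanding $W$ gives
\[
d(\theta)=1+\frac{\log|\log\theta|-\log\log|\log\theta|+\log(2\kappa)+\mathrm o(1)}{|\log\theta|}.
\]
The first two terms of the numerator are the same for all surfaces, while the third depends on the metric.

Let us describe the geodesics responsible for this formula. They repeatedly cross a simple closed geodesic $\gamma$ realizing $\kappa$, spiralling along it each time for a freely chosen length of at least $2|\log\theta|$. Between crossings, they follow the edges of an ideal triangulation of $S\setminus\gamma$. The main work is to show that no other behavior produces more entropy. We code geodesics by words and show that, in windows of size comparable to $|\log\theta|$, these words branch as rarely as the leaves of a lamination. We then cut them into long periodic blocks and transitions, and prove that the short transitions form a genuine geodesic lamination. Counting its leaves yields $c(\gamma)$.

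The use of windows of logarithmic size, and the counting of long periodic blocks that leads to the Lambert function, are techniques of Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR22}. They obtained a formula of the same type for the Markov and Lagrange spectra near $3$.

Our second result concerns all angles. Let $N_\theta(T)$ be the number of primitive closed geodesics of length at most $T$ whose self-intersection angles are all at most $\theta$.

\begin{theorem}\label{thm:cont}
The functions $h$ and $d$ are continuous on $[0,\pi/2)$. For every $\theta$ in this interval,
\[
\lim_{T\to\infty}\frac{\log N_\theta(T)}{T}=h(\theta).
\]
\end{theorem}

The point is that the largest angle can be strictly decreased at an arbitrarily small cost in entropy. For this we adapt a device from Moreira's proof of the continuity of dimension for the Lagrange spectrum \cite{Mor18}: we construct a horseshoe each of whose orbits is flanked on both sides, at every moment, by admissible orbits.

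Section~\ref{sec:prelim} sets up the coding, and Section~\ref{sec:runs} describes the words that occur for small $\theta$. The two inequalities in \eqref{eq:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Theorem~\ref{thm:cont} in Section~\ref{sec:cont}. An appendix collects the general facts about the geodesic flow that we use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letter $C$ denotes positive constants depending only on $S$ and on choices made once and for all. We write
\[
R=2|\log\theta|.
\]
For a compact invariant set $K\subseteq X$, let $\angle(K)$ be the largest angle at which two geodesics of $K$, not necessarily distinct, meet. If $\angle(K)\le\theta$, then $K\subseteq\Lambda_\theta$. Conversely, the support of an ergodic measure $\mu$ on $\Lambda_\theta$ is the closure of a single orbit. Since crossings persist, it follows that $\angle(\operatorname{supp}\mu)\le\theta$. The variational principle therefore gives
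\begin{equation}\label{eq:var}
h(\theta)=\sup\{h(\mu)\mid\mu\text{ ergodic},\ \angle(\operatorname{supp}\mu)\le\theta\}.
\end{equation}

\subsection{Cutting sequences}

Since $B_0$ is closed and nowhere dense, we can fix a triangulation of $S$ by small geodesic triangles with no vertex in $B_0$. The compact sets $B_\theta$ decrease to $B_0$. Hence there are $\theta_0,r_0>0$ such that $B_{\theta_0}$ is at distance at least $2r_0$ from the vertices. Let $\Omega\supseteq\Lambda_{\theta_0}$ be the compact set of vectors whose geodesics stay at distance at least $r_0$ from the vertices. These geodesics cross the edges with angles bounded below.

A \emph{letter} is an edge together with a direction of crossing. The \emph{cutting sequence} of a geodesic of $\Omega$ is the bi-infinite word formed by the letters it crosses. It determines the geodesic, and it exhibits the flow on $\Omega$ as a suspension over a subshift. Reversing a geodesic reverses the order and the directions of its letters.

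We write $|w|$ for the number of letters of a word $w$. The time spent on a letter is the time from that crossing to the next one. The \emph{size} $\|w\|$ is the least time that a geodesic of $\Omega$ spends on an occurrence of $w$. There is a constant $C_1\ge1$ such that:
\begin{itemize}
\item the time spent on any letter lies in $[1/C_1,C_1]$;
\item the time spent on any occurrence of $w$ lies in $[\|w\|,\|w\|+C_1]$.
\end{itemize}
The second property follows from the triangle inequality, applied to lifts that cross the same edges in the hyperbolic plane.

\begin{lemma}\label{lem:shadow}
There is $n_0$ with the following property. If every factor of length $n_0$ of a bi-infinite word $y$ occurs in a cutting sequence of $\Lambda_{\theta_0}$, then $y$ is the cutting sequence of a geodesic of $\Omega$.
\end{lemma}

\begin{proof}
For each $k$, choose $v_k\in\Lambda_{\theta_0}$ crossing $y_k$ whose cutting sequence agrees with $y$ on a window of length $n_0$ centered at $k$. The vector at the next crossing of $v_k$ and the vector $v_{k+1}$ share about $n_0/2$ letters in both directions, so their distance is $\mathrm O(e^{-n_0/C})$. We obtain a pseudo-orbit with small jumps. If $n_0$ is large, the geodesic that shadows it lies in $\Omega$ and, by uniform transversality, crosses the same edges in the same order.
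\end{proof}

\subsection{Linked pairs}

A letter can be preceded by two letters and followed by two letters. In each case, one is on the left and the other on the right with respect to the direction of travel. Consider words $awb$ and $a'wb'$, where $w$ is nonempty and $a\ne a'$, $b\ne b'$ are letters. We call them a \emph{linked pair}, with \emph{overlap} $w$, if the one that enters from the left leaves to the right. This is the classical combinatorial description of a crossing (compare \cite{CL87}). We need a quantitative form of it, for which we may have to enlarge $C_1$.

\begin{lemma}\label{lem:linked}
\begin{enumerate}
\item If two geodesics of $\Omega$, possibly equal, cross transversely, then, after reversing one of them if necessary, their cutting sequences contain the two words of a linked pair.
\item Let $\theta$ be small and $\angle(K)\le\theta$. If both words of a linked pair occur in cutting sequences of $K$, then its overlap satisfies $\|w\|\ge R-C_1$.
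\end{enumerate}
\end{lemma}

\begin{proof}
Given occurrences of $awb$ and $a'wb'$, choose lifts that cross the same edges along $w$. The triangles adjacent to these edges, glued along them, form a disc which both lifts traverse. Two geodesics of the plane cross at most once, so the lifts cross in this disc exactly when the pair is linked.

For (1), take two lifts that cross in some triangle. Each meets two of its three sides, so they cross a common edge. We orient them so that they cross it in the same direction. As they diverge at both ends, the maximal common word around this edge is finite. It is the overlap of a linked pair by the previous paragraph.

For (2), the lifts cross at a point $q$ of the disc, at an angle at most $\theta$. They cannot be nearly opposite at $q$, since they cross a nearby edge in the same direction. The first or the last edge of $w$ is within distance $\|w\|/2+C$ of $q$, and on that edge their tangent vectors are at distance at most $C\theta e^{\|w\|/2}$. These two vectors of $\Omega$ have different previous letters or different next letters, so their distance is bounded below, by compactness. The estimate follows.
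\end{proof}

\subsection{Finite laminations}\label{sec:lam}

We recall some standard facts \cite{CEG87}. In a geodesic lamination with finitely many leaves, each nonclosed leaf is isolated and each of its two ends spirals onto one side of a closed leaf. A nonempty lamination of this kind can be made \emph{maximal} by adding finitely many nonclosed leaves. Its complement then consists of $4g-4$ ideal triangles, so it has $6g-6$ nonclosed leaves. If a closed leaf cuts off a piece of genus $g_j$, this piece contains $4g_j-2$ of the triangles and $6g_j-3$ of the nonclosed leaves.

Conversely, let $\gamma$ be a simple closed geodesic and regard $S\setminus\gamma$ as a surface with two punctures. Any ideal triangulation of it can be spun around $\gamma$, in a prescribed direction on each side. The result is a maximal lamination whose nonclosed leaves correspond to the edges.

\section{Runs and connectors}\label{sec:runs}

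In this section $\theta$ is small, and $K$ is a compact invariant set with $\angle(K)\le\theta$. Adding the reversed geodesics does not change $\angle(K)$, so we assume that $K$ is closed under reversal. Let $\Sigma$ be the subshift of its cutting sequences and $\calL$ the set of their finite factors. Put
\[
n=\lfloor R/(2C_1)\rfloor,
\]
and let $Y\supseteq\Sigma$ be the set of bi-infinite words all of whose factors of length $n+1$ belong to $\calL$. By Lemma~\ref{lem:shadow}, every point of $Y$ codes a geodesic of $\Omega$. Words of length at most $n$ have size at most $R/2$, so Lemma~\ref{lem:linked} shows that
\begin{equation}\label{eq:nolink}
\text{a linked pair of factors of points of $Y$ has an overlap of length at least $n$.}
\end{equation}

\subsection{Periodic blocks}

Let $\eta\in(0,1/10)$ be a constant. It will be chosen in Section~\ref{sec:upper}, depending only on $S$.

\begin{definition}
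A periodic point $x\in Y$, or its orbit, is \emph{short} if its least period $p$ is at most $\eta n$. A \emph{run} of $y\in Y$ is a maximal interval on which $y$ agrees with such a point $x$, provided that its length, finite or infinite, exceeds $p$.
\end{definition}

If a run has a first position, then $y$ \emph{enters} the orbit of $x$ there, from the left or from the right. If it has a last position, then $y$ \emph{exits} there, to the left or to the right. The \emph{phase} of an entrance or an exit is its location in the period of $x$.

\begin{lemma}\label{lem:runs}
\begin{enumerate}
\item Any entrance to a short orbit and any exit from it, in any two points of $Y$, are on opposite sides.
\item Let $u$ be the word read along a finite run. Then $u$ with its two neighboring letters in $y$, and $u$ with its two neighboring letters in $x$, form a linked pair. In particular, $|u|\ge n$.
\item Distinct runs of a point, with periods $p$ and $p'$, share fewer than $p+p'$ positions.
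\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a run of $y$ starts at $i$ and that a run of $y'$, along the same orbit, ends at $j$. We shift $y'$ so that both runs follow the same point $x$ and $i\le j<i+p$. Since the runs are longer than $p$, the words read by $y$ and $y'$ on $[i-1,j+1]$ are
\[
y_{i-1}\,w\,x_{j+1}\qquad\text{and}\qquad x_{i-1}\,w\,y'_{j+1},\qquad w=x_i\ldots x_j.
\]
If the entrance and the exit were on the same side, this pair would be linked, contrary to \eqref{eq:nolink}. This proves (1). Applying (1) to the two ends of a single run, and then \eqref{eq:nolink}, gives (2). Finally, by the theorem of Fine and Wilf \cite{FW65}, sequences with periods $p$ and $p'$ that agree at $p+p'$ consecutive positions are equal. This gives (3).
\end{proof}

Thus no run of a point contains another, and only consecutive runs can overlap. For points of $\Sigma$, we can use the full strength of Lemma~\ref{lem:linked}.

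\begin{lemma}\label{lem:twist}
Fix a short orbit, an entrance phase and an exit phase. Consider the words read along finite runs of points of $\Sigma$ with these data. Either there are at most two such words, or the shortest one has size at least $R-C_1$.
\end{lemma}

\begin{proof}
These words differ by whole periods. If there are three, one of them has at least two more periods than the shortest one, $u$. It therefore contains $u$ together with its two periodic neighbors. So both words of the linked pair in Lemma~\ref{lem:runs}(2) belong to $\calL$, and Lemma~\ref{lem:linked}(2) applies.
\end{proof}

\subsection{Transitions between runs}

\begin{definition}
A \emph{connector} is a point of $Y$, considered up to the shift, that has exactly two runs, of the forms $(-\infty,i]$ and $[j,\infty)$. Its \emph{gap} is $j-i-1$, which may be negative. The connector is \emph{short} if its gap is at most $n/2$, and \emph{long} otherwise.
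\end{definition}

Two consecutive finite runs $I$, $I'$ of a point $y\in Y$ determine a connector: keep $y$ from the start of $I$ to the end of $I'$, and continue periodically on both sides. The resulting word lies in $Y$ because $|I|,|I'|\ge n$. By Lemma~\ref{lem:runs}, a third run of it would be a run of $y$ between $I$ and $I'$, so there is none.

\begin{lemma}\label{lem:count}
There is a constant $D$, depending only on $S$ and $\eta$, such that:
\begin{enumerate}
\item the points of $Y$ without runs form a set of shift entropy at most $D/n$;
\item for each integer $j\ge1$, at most $D^j$ connectors have gap at most $jn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calL_m$ be the set of words of length $m$ in $\calL$. Call a word \emph{special} if it has two one-letter extensions to the right in $\calL$. The number of special words of length $m\ge1$ is $\sigma_m=|\calL_{m+1}|-|\calL_m|$. If $l(w)$, $r(w)$ and $e(w)$ count the left, right and two-sided extensions of $w$, then, as in \cite{Cas97},
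\[
\sigma_{m+1}-\sigma_m=\sum_{w\in\calL_m}\bigl(e(w)-l(w)-r(w)+1\bigr).
\]
A term is positive only if $e(w)=4$, in which case $w$ is the overlap of a linked pair. By \eqref{eq:nolink}, we get $\sigma_n\le\sigma_1\le D_0$, where $D_0$ is the number of letters.

Call a factor of length $n$ a \emph{window}. A window lies in a run exactly when it is a factor of a short periodic point. Suppose that the same window occurs in $y\in Y$ at two positions at distance $p\le\eta n$. Then $y$ has a factor of length $n+p$ and period $p$, and this factor contains every factor of length $n+1$ of its periodic extension. The extension is therefore a short periodic point, and the window lies in a run.

It follows that, among $\lfloor\eta n\rfloor$ consecutive windows lying in no run, at most $D_0$ are special. When we read a point of $Y$ from left to right, each window determines the next letter unless it is special. So, as long as the windows lie in no run, reading $k$ letters involves at most $D_0(k/\lfloor\eta n\rfloor+1)$ binary choices. This proves (1).

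For (2), the last window in the first run of a connector is special, so there are at most $D_0$ possibilities for it. It determines everything to its left, and also the next letter. After at most $(j+1)n$ letters we reach, for the first time, another window lying in a run, and this window determines the rest. The same bound on the number of choices gives (2).
\end{proof}

\subsection{The lamination of short connectors}

\begin{lemma}\label{lem:disjoint}
Let $y$ be a short periodic point or a short connector, and let $y'$ be a short periodic point or any connector. Then the geodesics of $y$ and $y'$ do not cross transversely.
\end{lemma}

\begin{proof}
Suppose that they do. The hypotheses are invariant under reversal. So, by Lemma~\ref{lem:linked}(1), we may assume that $y$ and $y'$ have a finite maximal interval of agreement $J$ that gives a linked pair. By \eqref{eq:nolink}, $|J|\ge n$. The point $y$ has at most two runs, and they cover all but at most $n/2$ positions. One of them, $I$, therefore meets $J$ in at least $n/4>\eta n$ positions. Hence $I\cap J$ lies in a run $I'$ of $y'$ that follows the same periodic point.

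Both $I$ and $I'$ are infinite, and $I\cap I'\subseteq J$ is finite. So they are half-lines pointing in opposite directions, and $J=I\cap I'$. Thus one of the two points enters the periodic orbit at the start of $J$ and stays on it, while the other comes along the orbit and exits at the end of $J$. Such a pair is linked only if the entrance and the exit are on the same side. This contradicts Lemma~\ref{lem:runs}(1).
\end{proof}

The geodesics of the short orbits and of the short connectors thus form a finite lamination $\lambda$. In particular, each short orbit $x$ codes an oriented simple closed geodesic $\gamma_x$. Let $o_x$ and $i_x$ be the numbers of short connectors that exit and that enter $x$.

\begin{corollary}\label{cor:degree}
For every short orbit $x$, we have $o_x+i_x\le12g-12$ and $o_xi_x\le c(\gamma_x)^2$. If there is a long connector, then $o_xi_x\le c(\gamma_x)^2-1$.
\end{corollary}

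\begin{proof}
These exits and entrances give distinct ends of nonclosed leaves of $\lambda$. By Section~\ref{sec:lam}, $o_x+i_x\le12g-12$, and hence $o_xi_x\le(6g-6)^2$.

Suppose now that $\gamma_x$ separates and that $o_xi_x>0$. A lift of a connector does not cross the lift of $\gamma_x$ to which it is asymptotic, so it spirals on the side on which it enters or exits. By Lemma~\ref{lem:runs}(1), all the exits lie in one piece of $S\setminus\gamma_x$ and all the entrances in the other. Hence $o_xi_x\le(12g_1-6)(12g_2-6)=c(\gamma_x)^2$.

In both cases, equality forces $o_x+i_x=12g-12$, so that $\lambda$ is maximal. By Lemma~\ref{lem:disjoint}, a long connector is a complete geodesic disjoint from $\lambda$, and there is no such geodesic inside an ideal triangle. As $c(\gamma_x)^2$ is an integer, the last claim follows.
\end{proof}

\section{The upper bound}\label{sec:upper}

We keep the notation of Section~\ref{sec:runs}. Let $s=F(R-C_*)$, with a constant $C_*$ to be chosen below. Then
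\begin{equation}\label{eq:s}
\frac{e^{-sR}}{s}=\frac{e^{-sC_*}}{\kappa}\qquad\text{and}\qquad e^{sR}=R^{1+\mathrm o(1)}.
\end{equation}
All error terms in this section refer to $R\to\infty$ and are uniform in $K$.

\subsection{Weights}

Let $\calW_k$ be the set of words read in points of $\Sigma$ from the start of the first to the end of the last of $k$ consecutive finite runs. Our aim is to prove that
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\sum_{w\in\calW_k}e^{-s\|w\|}<\infty.
\end{equation}

A word $w\in\calW_k$ is determined by its runs $u_1,\dots,u_k$ and by the $k-1$ connectors between them. Let $\ell_j$ be the length of the closed geodesic followed by $u_j$, and let $b_1,\dots,b_{k-1}$ be the gaps of the connectors. The period of $u_j$ is at most $C_1\ell_j$. By Lemma~\ref{lem:runs}(3), the overlap of $u_j$ and $u_{j+1}$ thus takes time at most $C_1^2(\ell_j+\ell_{j+1})$. Since $\ell_j\ge\operatorname{sys}(S)$, we obtain
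\begin{equation}\label{eq:size}
\|w\|\ge\sum_{j=1}^k\bigl(\|u_j\|-C\ell_j\bigr)+\frac1{C_1}\sum_{j=1}^{k-1}\max\{b_j,0\}.
\end{equation}

Fix a short orbit $x$, put $\ell=\ell(\gamma_x)$, and fix entrance and exit phases. Let us sum $e^{-s\|u\|}$ over the corresponding runs $u$. In the first case of Lemma~\ref{lem:twist}, the sum is at most $2e^{-sn/C_1}$. In the second case, the run with $j$ more periods than the shortest one has size at least $R-2C_1+j\ell$, so the sum is at most
\[
\frac{e^{-s(R-2C_1)}}{1-e^{-s\ell}}\le e^{s(2C_1+\ell)}\,\frac{e^{-sR}}{s\ell}.
\]
By \eqref{eq:s}, in both cases the sum of $e^{-s(\|u\|-C\ell)}$ is at most
\begin{equation}\label{eq:omega}
\omega_x=e^{C_2s\ell}\max\left\{\frac{e^{-sC_*}}{\kappa\ell},\ 2e^{-sn/C_1}\right\},
\end{equation}
where $C_2$ depends on neither $\eta$ nor $C_*$. We now fix
\[
0<\eta<\min\left\{\frac1{10},\frac1{C_1^2C_2}\right\},\qquad \ell_0=\frac{12g-12}{\kappa},\qquad C_*=C_2\ell_0+1.
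\]

\begin{lemma}\label{lem:weight}
If $R$ is large, then $\omega_x\,c(\gamma_x)<1$ for every short orbit $x$.
\end{lemma}

\begin{proof}
We have $\ell\le C_1\eta n\le\eta R/2$. The second alternative in \eqref{eq:omega} is therefore at most $R^{C_2\eta/2-1/(2C_1^2)+\mathrm o(1)}$, which tends to $0$.

Consider the first alternative, multiplied by $c(\gamma_x)$. If $\ell\le\ell_0$, it is at most $e^{-s}<1$, because $c(\gamma_x)\le\kappa\ell$. If $\ell_0\le\ell\le\eta R/2$, it is at most
\[
\frac{(6g-6)e^{C_2s\ell}}{\kappa\ell}.
\]
This is a convex function of $\ell$. Its value is $1/2+\mathrm o(1)$ at $\ell_0$ and $R^{C_2\eta/2-1+\mathrm o(1)}=\mathrm o(1)$ at $\eta R/2$, so it is smaller than $1$ on the whole interval.
\end{proof}

For short orbits $x$ and $x'$, let $A_{xx'}$ be the sum of $e^{-s\max\{b,0\}/C_1}$ over the connectors from $x$ to $x'$, where $b$ is the gap. Let $O_x=\sum_{x'}A_{xx'}$ and $I_x=\sum_{x'}A_{x'x}$.

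\begin{lemma}\label{lem:radius}
If $R$ is large, the matrix $M=(\omega_xA_{xx'})$ has spectral radius smaller than $1$.
\end{lemma}

\begin{proof}
Group the long connectors according to the interval $(jn/2,(j+1)n/2]$ that contains the gap. By Lemma~\ref{lem:count}, their total weight is at most
\[
\sum_{j\ge1}D^je^{-sjn/(2C_1)}=\mathrm o(1),
\]
since $sn\to\infty$. Each short connector has weight at most $1$. If there is no long connector, Corollary~\ref{cor:degree} gives $O_xI_x\le c(\gamma_x)^2$. If there is one, it gives $O_xI_x\le c(\gamma_x)^2-1+\mathrm o(1)$. So $O_xI_x\le c(\gamma_x)^2$ in either case.

Write $A_{xx'}=O_x^{1/2}P_{xx'}I_{x'}^{1/2}$, with $P_{xx'}=0$ when $A_{xx'}=0$. For real vectors $f$ and $f'$, the Cauchy--Schwarz inequality gives
\[
\Bigl(\sum P_{xx'}f_xf'_{x'}\Bigr)^2\le\Bigl(\sum\frac{A_{xx'}}{O_x}f_x^2\Bigr)\Bigl(\sum\frac{A_{xx'}}{I_{x'}}(f'_{x'})^2\Bigr)\le|f|^2|f'|^2,
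\]
where the sums are over the pairs with $A_{xx'}>0$. So $P$ has Euclidean operator norm at most $1$. The spectral radius of a product is invariant under cyclic permutation of the factors. Hence that of $M$ equals that of $\operatorname{diag}(\omega_x\sqrt{O_xI_x})\,P$, which is smaller than $1$ by Lemma~\ref{lem:weight}.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

The connectors of a word in $\calW_k$ determine all the phases, except for the first entrance and the last exit. So \eqref{eq:size} and \eqref{eq:omega} give
\[
\sum_{w\in\calW_k}e^{-s\|w\|}\le n^2\sum_{x_1,\dots,x_k}\omega_{x_1}A_{x_1x_2}\,\omega_{x_2}\cdots A_{x_{k-1}x_k}\,\omega_{x_k},
\]
and \eqref{eq:sum} follows from Lemma~\ref{lem:radius}.

Suppose that $h(\theta)>s$. By \eqref{eq:var}, there is an ergodic measure $\mu$ with $h(\mu)>s$ and $\angle(\operatorname{supp}\mu)\le\theta$. Let $K$ be the union of its support and the reversed support, and let $\nu$ be the corresponding ergodic measure on $\Sigma$.

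If $\nu$-typical points had no runs, Lemma~\ref{lem:count} and Abramov's formula would give $h(\mu)\le C_1D/n<s$. If they had an infinite run, they would be periodic, by recurrence, and $h(\mu)$ would vanish. So they have infinitely many finite runs in both directions, and the set $Z$ of such points with a run starting at $0$ has positive measure.

For $y\in Z$, let $w_k(y)\in\calW_k$ be the word read from position $0$ to the end of the $k$-th run, and let $[w_k(y)]$ be its cylinder. The Shannon--McMillan--Breiman theorem, the ergodic theorem and Abramov's formula give
\[
\frac{-\log\nu[w_k(y)]}{\|w_k(y)\|}\longrightarrow h(\mu)>s
\]
for almost every $y\in Z$. So almost every point of $Z$ lies in infinitely many cylinders $[w]$ with $w\in\bigcup_k\calW_k$ and $\nu[w]\le e^{-s\|w\|}$. By \eqref{eq:sum} and the Borel--Cantelli lemma, $\nu(Z)=0$, a contradiction. We conclude that $h(\theta)\le F(R-C_*)$. \qed

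\section{The lower bound}\label{sec:lower}

Let $\gamma$ realize $\kappa$, and put $\ell=\ell(\gamma)$. We choose an ideal triangulation of $S\setminus\gamma$, and write $d_1$, $d_2$ for the numbers of ends of edges at the two punctures.

If $\gamma$ separates, any triangulation will do, and $d_j=12g_j-6$. If it does not, we obtain $S\setminus\gamma$ from a regular $(4g-2)$-gon by gluing opposite sides and deleting the vertices. These fall into two classes, which the half-turn of the polygon exchanges. We triangulate the polygon symmetrically under the half-turn. There are then $6g-6$ edges, and $d_1=d_2=6g-6$.

Let $\gamma^+$ and $\gamma^-$ be the two closed orbits over $\gamma$. Spin the triangulation so that the ends on the first side approach $\gamma$ in the direction of $\gamma^+$, and those on the second side in the direction of $\gamma^-$. Call the resulting lamination $\lambda$. Each oriented nonclosed leaf $e$ is backward asymptotic to some $x\in\{\gamma^+,\gamma^-\}$ and forward asymptotic to some $x'\in\{\gamma^+,\gamma^-\}$. We regard it as an arrow from $x$ to $x'$. Then $d_2$ arrows leave $\gamma^+$ and $d_1$ arrows leave $\gamma^-$. If $\gamma$ separates, every arrow joins the two distinct vertices. So in both cases the adjacency matrix $Q$ has spectral radius $\sqrt{d_1d_2}=c(\gamma)$.

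Fix a vector $v_x$ on each of the two closed orbits, and a vector $w_e$ on each oriented nonclosed leaf. For an arrow $e$ from $x$ to $x'$, there are $a_e,b_e\ge0$ such that, for all integers $k\ge0$,
\[
\operatorname{dist}(\varphi_{-a_e-k\ell}w_e,v_x)\le Ce^{-k\ell},\qquad
\operatorname{dist}(\varphi_{b_e+k\ell}w_e,v_{x'})\le Ce^{-k\ell}.
\]
Let $\delta>0$ be small, and let $k_0$ be the least integer with $Ce^{-k_0\ell}\le\delta/2$. For $k_0\le k\le k_1$, where $k_1$ is large, consider the orbit segment
\[
(e,k)=\{\varphi_tw_e\mid -a_e-k\ell\le t\le b_e+k_0\ell\}.
\]
It joins the closed balls of radius $\delta/2$ about $v_x$ and $v_{x'}$. Its length is at most $R'-1+(k-k_0)\ell$, where $R'=2|\log\delta|+C$.

We will apply Lemma~\ref{lem:horse} to these segments. To check its separation hypothesis, take $(e,k)\ne(e',k')$ with $a_e+k\ell\le a_{e'}+k'\ell$. At time $a_e+k\ell$ after its start, the first segment is at $w_e$. The second is then on another oriented leaf, or in $\varphi_{(-\infty,-\ell]}w_e$. Since the leaf $e$ is isolated, the distance between the two vectors is bounded below independently of $\delta$, $k$ and $k'$.

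Take $s=F(R')$. The matrix in Lemma~\ref{lem:horse} is entrywise at least $e^{-sR'}\sum_{j=0}^{k_1-k_0}e^{-sj\ell}\,Q$. As $k_1\to\infty$, the spectral radius of the latter matrix tends to
\[
\frac{c(\gamma)e^{-sR'}}{1-e^{-s\ell}}>\frac{c(\gamma)e^{-sR'}}{s\ell}=1.
\]
We obtain a compact invariant set $K'$ of entropy at least $F(R')$, all of whose vectors are within $C\delta$ of vectors tangent to $\lambda$.

Two disjoint or equal geodesics of the hyperbolic plane that pass within distance $r$ of a point have directions differing there by $\mathrm O(r)$. Hence $\angle(K')\le C_3\delta$ for a constant $C_3$. Choosing $\delta=\theta/C_3$ gives $h(\theta)\ge F(R+C)$, which completes the proof of \eqref{eq:main}.

Finally, differentiating $Fe^{RF}=\kappa$ gives
\[
F'(R)=-\frac{F(R)^2}{1+RF(R)}=\mathrm O\left(\frac{\log R}{R^2}\right).
\]
The formula for $d(\theta)$ now follows from \eqref{eq:dim}, and Theorem~\ref{thm:main} is proved. \qed

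\section{The dimension is continuous}\label{sec:cont}

Let $\psi_r$ be the unstable horocycle flow, so that $\varphi_t\psi_r=\psi_{re^t}\varphi_t$. In the hyperbolic plane, it fixes the backward endpoint of a geodesic and moves the forward endpoint with nonzero speed.

\begin{definition}
A vector $w\in X$ is \emph{$\varepsilon$-flanked} by a set $K$ if there are $u\in X$ and $r_-<0<r_+$ such that, for both signs,
\[
\psi_{r_\pm}u\in K,\qquad|r_\pm|\le\varepsilon,\qquad\operatorname{dist}(w,u)\le\varepsilon|r_\pm|.
\]
\end{definition}

\begin{lemma}\label{lem:flank}
For every $\theta\in(0,\pi/2)$ there is $\varepsilon\in(0,1)$ with the following property. If $K$ and $K'$ are compact invariant sets, $\angle(K)\le\theta$, and every vector of $K'$ is $\varepsilon$-flanked by $K$, then $\angle(K')<\theta$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, two vectors $w_1,w_2\in K'$ with the same base point span lines at an angle $\alpha\in[\theta,\pi/2]$. Lift them to the plane. For $(v_1,v_2)$ near $(w_1,w_2)$, the two geodesics still cross. Let $f(v_1,v_2)$ be the smooth determination of their angle with $f(w_1,w_2)=\alpha$.

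In the upper half-plane, the geodesics $(0,\infty)$ and $(\xi,\zeta)$, with $\xi<0<\zeta$, meet at an angle whose cosine is $\pm(\zeta+\xi)/(\zeta-\xi)$. This has nonzero derivative in each endpoint. Hence the derivative of $f$ along $\psi_r$, in either variable, has absolute value at least some $\beta>0$ at $(w_1,w_2)$. By compactness, $\beta$ and the $C^2$ norm of $f$ on a fixed neighborhood can be controlled in terms of $\theta$ alone.

For $j=1,2$, choose $v_j=\psi_{r_j}u_j\in K$ as in the definition, with the sign of $r_j$ that increases $f$. By Taylor's formula, with $C'=C'(\theta)$,
\[
\alpha+(\beta-C'\varepsilon)(|r_1|+|r_2|)\le f(v_1,v_2)\le\alpha+C'\varepsilon.
\]
If $C'\varepsilon<\min\{\beta,\pi/2-\theta\}$, then $\theta<f(v_1,v_2)<\pi-\theta$. This contradicts $\angle(K)\le\theta$.
\end{proof}

We produce flanked orbits by Katok's horseshoe construction \cite{Kat80}, applied to a suitable set of returns.

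\begin{lemma}\label{lem:inside}
Let $\mu$ be an ergodic measure with support $K$, let $0<s<h(\mu)$, and let $\varepsilon\in(0,1)$. There is a compact invariant set $K'$, all of whose vectors are $\varepsilon$-flanked by $K$, whose closed orbits have lower exponential growth rate at least $s$.
\end{lemma}

\begin{proof}
For $b>0$, let $K_b$ be the closed set of $v\in K$ such that $\psi_rv\in K$ for some $r\in[b,1]$ and also for some $r\in[-1,-b]$. As $h(\mu)>0$, the conditional measures of $\mu$ on unstable horocycles have no atoms \cite{LY85}. A subset of the line has only countably many points that are isolated from one side. So we can fix $b$ with $\mu(K_b)>0$.

Put $L=1+|\log\varepsilon|$. Let $G_N$ be the set of $v\in K$ such that, for every $t\ge0$, there is $\tau\in[t+L,2t+N]$ with $\varphi_\tau v\in K_b$. By the ergodic theorem, almost every orbit visits $K_b$ during $[t+L,2t]$ for all large $t$. Hence $\mu(G_N)\to1$, and we fix $N$ with $\mu(G_N)>1/2$.

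Fix $s'\in(s,h(\mu))$. By the Brin--Katok theorem \cite{BK83}, there are $\rho,T_0>0$ and a set $G$ with $\mu(G)>1/2$ such that
\[
\mu\{u\mid\operatorname{dist}(\varphi_tu,\varphi_tv)\le\rho\text{ for }0\le t\le T\}\le e^{-s'T}
\]
for all $v\in G$ and $T\ge T_0$. With the constants of Lemma~\ref{lem:horse}, choose $\delta\le\delta_0$ such that
\begin{equation}\label{eq:delta}
C_0\delta<\rho\qquad\text{and}\qquad2C_0\delta\le\varepsilon be^{-N-2}.
\end{equation}
Let $U\subseteq G\cap G_N$ have positive measure and diameter at most $\delta$. There are arbitrarily large $T$ with $\mu(U\cap\varphi_{-T}U)\ge\mu(U)^2/2$. For such $T$, a maximal $(T,\rho)$-separated subset $E$ of $U\cap\varphi_{-T}U$ satisfies
\[
|E|\ge\tfrac12\mu(U)^2e^{s'T}>e^{s(T+1)}
\]
once $T$ is large enough. Apply Lemma~\ref{lem:horse} to the segments $\varphi_{[0,T]}v$, $v\in E$, regarded as loops at a single vertex. We obtain a set $K'$ with the required growth rate.

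Let $w\in K'$. There are $v\in E$ and $t\in[-1,T+1]$ such that $u=\varphi_tv$ satisfies
\[
\operatorname{dist}(w,u)\le2C_0\delta e^{-m},\qquad m=\min\{t,T-t\}.
\]
We claim that $\varphi_\tau v\in K_b$ for some $\tau$ with $L-1\le\tau-t\le m+N+2$. If $t\le T/2$, this follows from $v\in G_N$, used at time $\max\{t,0\}$. If $t>T/2$, it follows from $\varphi_Tv\in G_N$, used at time $0$. Flowing back from time $\tau$ to time $t$, we find $r_-<0<r_+$ with $\psi_{r_\pm}u\in K$ and
\[
be^{-m-N-2}\le|r_\pm|\le e^{1-L}=\varepsilon.
\]
By \eqref{eq:delta}, $\operatorname{dist}(w,u)\le\varepsilon|r_\pm|$, so $w$ is $\varepsilon$-flanked by $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The function $h$ is nondecreasing. It is right continuous because $\Lambda_\theta=\bigcap_{\theta'>\theta}\Lambda_{\theta'}$ and the entropy of invariant measures is upper semicontinuous.

Let $0<\theta<\pi/2$ and $0<s<h(\theta)$. By \eqref{eq:var} and Lemmas~\ref{lem:flank} and~\ref{lem:inside}, there is a compact invariant set $K'$ with $\theta'=\angle(K')<\theta$ whose closed orbits have lower growth rate at least $s$. Hence $h(\theta')\ge s$ and $\liminf_{T\to\infty} T^{-1}\log N_\theta(T)\ge s$. Letting $s\to h(\theta)$ proves left continuity and the lower bound for $N_\theta(T)$.

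The upper bound for $N_\theta(T)$ holds because the growth rate of closed orbits never exceeds the entropy. This also settles the case $\theta=0$, since $h(0)=0$. The continuity of $d$ follows from \eqref{eq:dim}.
\end{proof}

\appendix

\section{Basic facts on the geodesic flow}

The flow $\varphi_t$ is Anosov. Thus the shadowing lemma holds, and the entropy of invariant measures is upper semicontinuous. Moreover, the exponential growth rate of the closed orbits in a compact invariant set is at most the topological entropy of that set. See \cite{FH19} for these facts.

\begin{lemma}\label{lem:dim}
A nonempty compact invariant set $\Lambda\subseteq X$ of topological entropy $h$ has Hausdorff dimension $1+2h$. Its projection to $S$ has Hausdorff dimension $\min\{2,1+2h\}$.
\end{lemma}

\begin{proof}
We can cover $\Lambda$ by $e^{2T(h+\mathrm o(1))}$ sets whose orbits stay within a small fixed distance of each other during $[-T,T]$. Each such set lies within $Ce^{-T}$ of an orbit segment of bounded length, so it is covered by $Ce^T$ balls of radius $e^{-T}$. This gives both upper bounds.

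For the lower bounds, take an ergodic measure $\mu$ on $\Lambda$ of entropy $h$. Its local dimension is $1+2h$ almost everywhere, by the flow version \cite{BW07} of Young's formula \cite{You82}. Ledrappier and Lindenstrauss \cite{LL03} proved that the projection to $S$ of an invariant measure has the same dimension as the measure when this dimension is at most $2$, and is absolutely continuous when it exceeds $2$.
\end{proof}

\begin{lemma}\label{lem:horse}
There are $\delta_0,C_0>0$ with the following property. Let $\delta\le\delta_0$, and consider a finite directed graph. Attach to each vertex $x$ a set $U_x\subseteq X$ of diameter at most $\delta$, and to each arrow $e\colon x\to x'$ an orbit segment $\varphi_{[0,T_e]}v_e$ from $U_x$ to $U_{x'}$, with $T_e\ge2$. Let $s>0$, and assume that:
\begin{itemize}
\item for distinct arrows $e$, $e'$ with the same origin, $\operatorname{dist}(\varphi_tv_e,\varphi_tv_{e'})>C_0\delta$ for some $0\le t\le\min\{T_e,T_{e'}\}$;
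\item the matrix with entries $\sum_{e\colon x\to x'}\exp(-s(T_e+1))$ has spectral radius larger than $1$.
\end{itemize}
Then there is a compact invariant set $K'$ whose closed orbits have lower exponential growth rate at least $s$, and such that every $w\in K'$ satisfies
\[
\operatorname{dist}(w,\varphi_tv_e)\le C_0\delta\bigl(\exp(-t)+\exp(t-T_e)\bigr)
\]
for some arrow $e$ and some $t\in[-1,T_e+1]$.
\end{lemma}

\begin{proof}
Through a point of each $U_x$, take a disc $\Delta_x$ of small fixed size transverse to the flow. A bi-infinite path $(e_k)$ in the graph defines a pseudo-orbit with jumps at most $\delta$. By the shadowing lemma, a unique orbit follows it within $C\delta$. This orbit meets the discs at the successive vertices at times $t_k$ with $|t_{k+1}-t_k-T_{e_k}|\le C\delta\le1$, and it depends continuously on the path. Let $K'$ be the union of these orbits. The displayed estimate is the usual exponential convergence of hyperbolic geodesics that are $C\delta$-close at both ends of a segment.

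If $C_0$ is large, the first hypothesis shows that the initial vertex and the vector at time $t_0$ determine $e_0$, then $e_1$, and so on. By the second hypothesis, some power of the matrix has a diagonal entry larger than $1$, say at $x$. Concatenating the corresponding loops gives at least a constant times $\exp(sT)$ closed paths at $x$ with $\sum(T_{e_k}+1)\le T$, for all large $T$. Each gives a point of $\Delta_x$ on a closed orbit of length at most $T$. A given point arises from at most $T$ of these paths, and a closed orbit of length at most $T$ meets $\Delta_x$ only $\mathrm O(T)$ times. The bound on the growth rate follows.
\end{proof}

\end{document}
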